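\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{nb}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}_0}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vb}{v_\star}
\newcommand{\rb}{\rho_\star}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title[Haff's law from one test function]
{Free cooling of granular gases:\\ Haff's law from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
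We give a short proof of the generalized Haff's law of Alonso and Lods. For
inelastic hard spheres whose restitution coefficient behaves like
$1-\alpha r^\gamma$ at small impact velocity $r$, this law says that the
temperature is of exact order $(1+t)^{-2/(1+\gamma)}$. The lower bound follows
from a closed differential inequality for a single truncated energy. The proof
needs no $L^p$ estimate, no entropy and no hierarchy of moments, and it removes
the $L^p$ assumption on the initial datum. We also determine how the constants
depend on that datum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
A dilute granular gas is a system of hard spheres which lose energy when they
collide. Each collision reverses the normal component of the relative velocity
and multiplies it by the restitution coefficient $e(r)\in[0,1]$, where $r$ is the
impact velocity. If the gas is spatially homogeneous and receives no energy, its
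velocity distribution solves
\begin{equation}\label{cauchy}
\partial_t f=\mathcal{Q}_e(f,f),\qquad f(0,\cdot)=f_0,
\end{equation}
with the collision operator $\mathcal Q_e$ of Section~\ref{sec:model}. We always
assume that $f_0\geq0$ and
\begin{equation}\label{initial}
\int_{\R^3} f_0\dd v=1,\qquad \int_{\R^3} v\,f_0\dd v=0,\qquad
\int_{\R^3}|v|^3f_0\dd v<\infty .
\end{equation}
The question is how fast the temperature $\E(t)=\int_{\R^3}|v|^2f(t,v)\dd v$
tends to zero. Haff \cite{Haff} predicted the rate $t^{-2}$ for constant $e<1$.
Schwager and P\"oschel \cite{SP} predicted $t^{-5/3}$ for viscoelastic spheres,
for which $1-e(r)$ is of order $r^{1/5}$ near $r=0$; see also \cite{BP}.

The difficult part is the lower bound on $\E(t)$. Mischler and Mouhot \cite{MM}
proved it for constant $e$. Alonso and Lods \cite[Theorem~1.1]{AL1} then treated
coefficients with $1-e(r)\sim\alpha r^\gamma$. Both works assume $f_0\in L^p$
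for some $p>1$, and both rest on the regularity theory of the gain operator and
on $L^p$ estimates in self-similar variables.

The simplest earlier proofs known to us are the two given by Alonso and Lods in
\cite{AL2}. The first applies to data of finite entropy when $\gamma>0$. It
bounds the growth of the entropy, deduces a non-optimal algebraic lower bound on
$\E(t)$, and improves the exponent with the moment hierarchy of \cite{AL1}. This
approach is adapted to mixtures in \cite{RT}. The second proof uses the moment
hierarchy alone, but it requires weak inelasticity, with a threshold that
depends on $f_0$ when $e$ is not constant.

\subsection{Main results and methodology}
The distance from $f_0$ to the Dirac mass at the origin is measured by
\[
\M:=\int_{\R^3}\min(|v|,1)\,f_0(v)\dd v\in(0,1].
\]
We allow any integrable angular kernel $b$. True hard spheres correspond to
$b=1/4\pi$.

\begin{theo}[Generalized Haff's law]\label{main}
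Let $e(\cdot)$ satisfy Assumptions~\ref{HYP} with exponent $\gamma\geq0$, and let
$f_0$ satisfy \eqref{initial}. Then the solution of \eqref{cauchy} satisfies
\begin{equation}\label{haff}
c\,\M^2\,(1+t)^{-\frac{2}{1+\gamma}}\leq\E(t)\leq C\,(1+t)^{-\frac{2}{1+\gamma}}
\qquad\forall t\geq0,
\end{equation}
where $c>0$ depends only on $e$ and $b$, and $C$ depends only on $e$, $b$ and
$\E(0)$. Moreover, as $t\to\infty$, the lower and upper limits of
$t^{\frac{2}{1+\gamma}}\E(t)$ lie between two positive constants which depend
only on $e$ and $b$.
\end{theo}

Our hypotheses are weaker than those of \cite[Theorem~1.1]{AL1}; see
Remark~\ref{compare}. One clause of that statement needs a correction: it says
that the lower constant depends on $f_0$ only through $\E(0)$. We show in
Appendix~\ref{app} that this is false, even for constant $e$ and smooth data, so
a factor such as $\M^2$ is necessary. (The clause is absent when the theorem is
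restated in \cite{AL2}.)

The time derivative of $\E$ involves a moment of order $3+\gamma$, and the
earlier proofs work to control this moment by $\E$. We instead bound $\E$ from
below by a smaller functional whose evolution closes on itself. For $\gamma=0$
the first moment will do. For $\gamma>0$ we use
\begin{equation}\label{phi}
F(t)=\int_{\R^3}\varphi(|v|^2)f(t,v)\dd v,\qquad
\varphi(x)=\int_0^x\big(1-s^{\gamma/2}\big)_+\dd s .
\end{equation}
The argument has three steps.
\begin{enumerate}
\item A particle of speed $|v|\leq1$ which hits a much slower one shares its
energy with it. By concavity of $\varphi$, this \emph{increases} $F$ by an amount
of order $|v|^{2+\gamma}$.
\item If $1-e(r)\leq\varepsilon r^\gamma$, the same collision dissipates an
energy of order at most $\varepsilon|v|^{2+\gamma}$. The gain therefore wins when
$\varepsilon$ is small, and we obtain $F'\geq-KF^{(3+\gamma)/2}$ whenever $F$ is
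small.
\item The threshold for $\varepsilon$ does not depend on $f_0$, so a change of
the unit of velocity always reaches it.
\end{enumerate}

Several ingredients come from earlier work. The upper bound is essentially the
argument of \cite{AL1}. The proof for $\gamma=0$ carries over to $\R^3$ the
low-moment argument given for a one-dimensional model by Alonso, Bagland, Cheng
and Lods \cite[Proposition~3.1]{ABCL}. The splitting \eqref{split} is the usual
starting point of Povzner inequalities \cite{MW,GPV}. Concave approximations of
$|v|^2$ have been used to show that the energy cannot decrease in the elastic
equation \cite{MW,Lu,TW}. What we add is the choice \eqref{phi}, in which the
concavity is matched to the inelasticity, and the resulting Lemma~\ref{povzner}.

\subsection{Notations}
We write $m_s(t)=\int|v|^sf(t,v)\dd v$, so that $\E=m_2$, and $L^1_s$ for the
space $L^1(\R^3,(1+|v|^s)\dd v)$. We also set
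\[
f_\star=f(t,\vb),\qquad \rho=\min(|v|,1),\qquad \rb=\min(|\vb|,1),\qquad
q=\frac{1+\gamma}{2}.
\]
Differential inequalities are understood for almost every $t$. If $Y\geq0$ is
locally absolutely continuous, $Y(0)>0$ and $p,K>0$, then
\begin{equation}\label{ode}
Y'\geq-KY^{1+p}\quad\Longrightarrow\quad Y(t)\geq\big(Y(0)^{-p}+pKt\big)^{-1/p}.
\end{equation}
Indeed, $(Y^{-p})'\leq pK$ as long as $Y>0$, and this prevents $Y$ from
vanishing. For positive $Y$, the same holds with both inequalities reversed.

\section{Preliminaries}

\subsection{The kinetic model}\label{sec:model}
Let $v\neq\vb$ and $\sigma\in\mathbb S^2$, and put
\[
u=v-\vb,\qquad \widehat u=\frac{u}{|u|},\qquad w=\frac{u-|u|\sigma}{2},\qquad
z=\sqrt{\frac{1-\widehat u\cdot\sigma}{2}}\in[0,1].
\]
The impact velocity is $|w|=z|u|$, and the velocities after the collision are
\begin{equation}\label{post}
v'=v-\beta w,\qquad \vb'=\vb+\beta w,\qquad
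\beta=\frac{1+e(|w|)}{2}\in\big[\tfrac12,1\big].
\end{equation}
Thus $v'+\vb'=v+\vb$. Since $u\cdot w=|w|^2$, the energy lost in the collision is
\begin{equation}\label{delta}
\delta:=|v|^2+|\vb|^2-|v'|^2-|\vb'|^2=\tfrac12\big(1-e(|w|)^2\big)|w|^2 .
\end{equation}

The collision kernel is $|u|\,b(\widehat u\cdot\sigma)$, where $b\geq0$ and
$\int_{\mathbb S^2}b(\widehat u\cdot\sigma)\dd\sigma=1$. We denote by
$\avg{\cdot}$ the average over $\sigma$ for this probability measure. Under this
measure the law of $z$ is
\[
\nu(\mathrm{d}z)=8\pi z\,b(1-2z^2)\dd z,
\]
which does not depend on $u$. The collision operator is defined by
\begin{gather*}
\int\mathcal Q_e(f,f)\,\psi\dd v=\frac12\iint\A[\psi](v,\vb)\,ff_\star\dd v\dd\vb,\\
\A[\psi](v,\vb)=|u|\avg{\psi(v')+\psi(\vb')-\psi(v)-\psi(\vb)},
\end{gather*}
with $\A[\psi](v,v)=0$. The change $\sigma\to-\sigma$ shows that $\A[\psi]$ is
symmetric in $(v,\vb)$. By \eqref{delta},
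\begin{equation}\label{Psi}
\tfrac12|u|\avg{\delta}=\Psi_e(|u|^2),\qquad
\Psi_e(x):=\frac{x^{3/2}}{4}\int_0^1\big(1-e(z\sqrt x)^2\big)z^2\,\nu(\mathrm{d}z).
\end{equation}

\begin{hyp}\label{HYP}
The function $e:[0,\infty)\to[0,1]$ is continuous, and
\begin{enumerate}
\item $(1-e(r))/r^{\gamma}\to\alpha$ as $r\to0^+$, for some $\alpha>0$ and
$\gamma\geq0$;
\item $x\mapsto\Psi_e(x)/x$ is nondecreasing on $(0,\infty)$.
\end{enumerate}
\end{hyp}

\begin{nb}\label{compare}
In \cite[Assumptions~3.1]{AL1} one assumes (1) and the convexity of the same
function $\Psi_e$. Convexity implies (2), because $\Psi_e(0^+)=0$. We do not need
the other hypotheses of \cite{AL1}, namely the monotonicity of $re(r)$, the
conditions on the derivative of $e$ and on its behaviour at infinity, and
$f_0\in L^{p}$.
\end{nb}

\begin{exa}\label{examples}
If $e$ is nonincreasing, then so is $-\Psi_e(x)/x^{3/2}$, and (2) holds. This
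covers constant coefficients $e<1$, with $\gamma=0$. It also covers viscoelastic
spheres, defined by $e(r)+\alpha r^{1/5}e(r)^{3/5}=1$, with $\gamma=1/5$.
\end{exa}

\subsection{On the Cauchy problem}
The only result we quote is the one which provides the solution. It is the case
of the kernels above, with $e$ continuous, of \cite[Theorem~1.2\,(i)]{MMR}.

\begin{theo}[Mischler, Mouhot and Rodriguez Ricard]
If $f_0$ satisfies \eqref{initial}, then \eqref{cauchy} has a unique nonnegative
weak solution in
$C([0,\infty);L^1_2)\cap L^\infty_{\mathrm{loc}}([0,\infty);L^1_3)$. It has mass
one and momentum zero at all times.
\end{theo}

Let $\psi$ be continuous with $|\psi(v)|\leq C(1+|v|^2)$. Then
$|\A[\psi]|\leq C'(1+|v|^3+|\vb|^3)$. By approximation of $\psi$ and dominated
convergence, $t\mapsto\int\psi f\dd v$ is locally absolutely continuous, and
\begin{equation}\label{weak}
\ddt\int\psi f\dd v=\frac12\iint\A[\psi]\,ff_\star\dd v\dd\vb .
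\end{equation}

\subsection{Change of scale}\label{sec:scale}
Let $0<R\leq1$. By \eqref{post} and \eqref{weak}, the function
$\widetilde f(t,v)=R^3f(t/R,Rv)$ solves \eqref{cauchy} with the same $b$ and with
the restitution coefficient $\widetilde e(r)=e(Rr)$. With obvious notation,
\begin{equation}\label{scale}
\E(t)=R^2\,\widetilde\E(Rt),\qquad
\widetilde{\mathcal M}_0=\int\min(|v|/R,1)f_0\dd v\geq\M .
\end{equation}

\subsection{A Povzner-type inequality}
Let $\gamma>0$ and $k=\gamma/2$. The function $\varphi$ of \eqref{phi} equals
$x-x^{1+k}/(1+k)$ on $[0,1]$ and is constant on $[1,\infty)$. It is concave,
nondecreasing and $1$-Lipschitz, and
\begin{equation}\label{equiv}
\frac{k}{1+k}\,\rho^2\leq\varphi(|v|^2)\leq\rho^2 .
\end{equation}
The next lemma is the core of the proof.

\begin{lemme}\label{povzner}
There are constants $\varepsilon>0$, $a>0$ and $\Lambda\geq1$, depending only on
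$\gamma$ and $b$, with the following property. If
$1-e(r)\leq\varepsilon r^\gamma$ for all $r>0$, then $\psi(v)=\varphi(|v|^2)$
satisfies
\begin{equation}\label{key}
\A[\psi](v,\vb)\geq P(v,\vb):=a\,|v|\,\rho^\gamma\big(\rho^2-\Lambda\rb^2\big)
\qquad\text{whenever }|\vb|\leq|v|.
\end{equation}
\end{lemme}

\begin{proof}
The case $v=\vb$ is trivial, so let $v\neq\vb$. Define
\[
G(x,y)=\varphi(x)+\varphi(y)-\varphi(x+y)
=\int_0^y\big(\varphi'(s)-\varphi'(x+s)\big)\dd s .
\]
Since $\varphi$ is concave, $G$ is nonnegative and nondecreasing in each
variable. Write $x,y,x',y'$ for $|v|^2,|\vb|^2,|v'|^2,|\vb'|^2$. Then
\begin{equation}\label{split}
\psi(v')+\psi(\vb')-\psi(v)-\psi(\vb)=G(x',y')-G(x,y)-L,
\end{equation}
where $L=\varphi(x+y)-\varphi(x'+y')\geq0$. We estimate the three terms in turn.

\smallskip
\emph{Step 1: the gain.} The measure $\nu$ has no atoms, so we can fix
$\eta\in(0,1/16)$ such that $\nu([8\eta,1-8\eta])\geq1/2$. Suppose that
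$|\vb|\leq\eta|v|$ and $8\eta\leq z\leq1-8\eta$. Then $|u|\geq|v|/2$, and
\eqref{post} gives
\[
|\vb'-\vb|=\beta z|u|\geq2\eta|v|,\qquad
|v'-\vb|=|u-\beta w|\geq(1-z)|u|\geq2\eta|v| .
\]
Hence $|v'|$ and $|\vb'|$ are both at least $\eta|v|\geq\eta\rho$. Since
$2\eta^2\rho^2\leq1$, we get
\[
G(x',y')\geq G(\eta^2\rho^2,\eta^2\rho^2)=8a\,\rho^{2+\gamma},\qquad
a:=\frac{(2^k-1)\,\eta^{2+\gamma}}{4(1+k)} .
\]
Therefore $|u|\avg{G(x',y')}\geq2a|v|\rho^{2+\gamma}$ when $|\vb|\leq\eta|v|$.
When $|\vb|>\eta|v|$ we have $\rb\geq\eta\rho$. In both cases,
\begin{equation}\label{gain}
|u|\avg{G(x',y')}\geq2a\,|v|\,\rho^\gamma\big(\rho^2-\eta^{-2}\rb^2\big).
\end{equation}

\emph{Step 2: the loss due to concavity.} The integrand defining $G(x,y)$
vanishes for $s\geq1$. For $s\leq y\leq x$ it is at most
$1-\varphi'(x+s)\leq\min((2x)^k,1)\leq2^k\rho^\gamma$. Hence
\begin{equation}\label{loss1}
G(x,y)\leq2^k\rho^\gamma\rb^2 .
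\end{equation}

\emph{Step 3: the loss due to inelasticity.} We distinguish three cases.
\begin{itemize}
\item If $|v|\leq3$, then $|w|\leq|u|\leq6\rho$. By \eqref{delta},
$L\leq\delta\leq(1-e(|w|))|w|^2\leq\varepsilon(6\rho)^{2+\gamma}$.
\item If $|v|>3$ and $|\vb|\leq1$, then
$x+y\geq x'+y'\geq\frac12|v+\vb|^2\geq2$, so $L=0$.
\item If $|v|>3$ and $|\vb|>1$, then $L\leq1=\rho^\gamma\rb^2$.
\end{itemize}
In all cases,
\begin{equation}\label{loss2}
L\leq\rho^\gamma\big(6^{2+\gamma}\varepsilon\rho^2+\rb^2\big).
\end{equation}

Now multiply \eqref{split} by $|u|$ and average over $\sigma$. Use \eqref{gain}
for the first term, and \eqref{loss1}, \eqref{loss2} and $|u|\leq2|v|$ for the
other two. This gives \eqref{key} with
\[
\varepsilon=\frac{a}{2\cdot6^{2+\gamma}},\qquad
\Lambda=\frac{2}{\eta^{2}}+\frac{2(2^k+1)}{a}.\qedhere
\]
\end{proof}

\section{Free cooling: the generalized Haff's law}

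\subsection{Upper bound for $\E(t)$}

\begin{propo}\label{upper}
Under Assumptions~\ref{HYP}, there are $c_0,x_0>0$, depending only on $e$ and
$b$, such that
\[
\E(t)\leq\big(\E(0)^{-q}+q\,c_1t\big)^{-1/q}\qquad\forall t\geq0,\qquad
\text{where } c_1=c_0\min\big(1,x_0/\E(0)\big)^q .
\]
\end{propo}

\begin{proof}
By Assumption (2), $\Psi_e(x)\geq(x-\E)\Psi_e(\E)/\E$ for $x\geq\E$. This also
holds for $x<\E$, where the right side is nonpositive. The momentum vanishes, so
$\iint|u|^2ff_\star\dd v\dd\vb=2\E$. Hence \eqref{weak} and \eqref{Psi} give
\begin{equation}\label{energy}
\E'=-\iint\Psi_e(|u|^2)\,ff_\star\dd v\dd\vb\leq-\Psi_e(\E).
\end{equation}
By Assumption (1), there is $x_0>0$ such that
$1-e(r)^2\geq\frac\alpha2r^\gamma$ for $0<r^2\leq x_0$. Thus
$\Psi_e(x)\geq c_0x^{1+q}$ for $x\leq x_0$, with
$c_0=\frac\alpha8\int_0^1z^{2+\gamma}\nu(\mathrm dz)>0$. Using (2) again,
\[
\Psi_e(x)\geq c_0\,x\min(x,x_0)^q\qquad\forall x>0.
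\]
Since $\E(t)\leq\E(0)$, we obtain $\E'\leq-c_1\E^{1+q}$, and we integrate.
\end{proof}

\subsection{Lower bound for $\E(t)$}
Here we only need a one-sided bound on $e$.

\begin{theo}\label{lower}
Let $\gamma\geq0$ and $\ell>0$, and assume that $1-e(r)\leq\ell r^\gamma$ for all
$r>0$. There is $c>0$, depending only on $\gamma$, $\ell$ and $b$, such that
\begin{equation}\label{low}
\E(t)\geq c\,\big(\M^{-(1+\gamma)}+t\big)^{-\frac{2}{1+\gamma}}
\qquad\forall t\geq0 .
\end{equation}
\end{theo}

\begin{proof}
\emph{The case $\gamma=0$.} Let $|\vb|\leq|v|$. Then $|u|\leq2|v|$, and
conservation of momentum gives
\[
|v'|+|\vb'|\geq|v+\vb|\geq|v|-|\vb| .
\]
Hence $\A[\,|\cdot|\,](v,\vb)\geq-4|v||\vb|$, and by symmetry this holds for all
$v,\vb$. By \eqref{weak}, $m_1'\geq-2m_1^2$. Since $m_1(0)\geq\M$, we conclude
from \eqref{ode} that
\[
\E(t)\geq m_1(t)^2\geq\big(\M^{-1}+2t\big)^{-2}.
\]

\emph{The case $\gamma>0$.} Let $\varepsilon,a,\Lambda$ be given by
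Lemma~\ref{povzner}. The change of scale of Section~\ref{sec:scale}, with
$R=\min(1,(\varepsilon/\ell)^{1/\gamma})$, gives
$1-\widetilde e(r)\leq\varepsilon r^\gamma$. By \eqref{scale}, estimate
\eqref{low} for $\widetilde f$ implies \eqref{low} for $f$, with $c$ replaced by
$R^2c$. We may therefore assume that $1-e(r)\leq\varepsilon r^\gamma$.

If $|\vb|\leq|v|$, then $P(\vb,v)\leq0$ because $\Lambda\geq1$. So \eqref{key}
gives
\[
\A[\psi](v,\vb)\geq P(v,\vb)+P(\vb,v).
\]
Both sides are symmetric, so this holds for all $v,\vb$. Let $F=\int\psi f\dd v$
and $\lambda=\Lambda(1+k)/k$. By \eqref{equiv},
$\Lambda\int\rho^2f\dd v\leq\lambda F$. Hence \eqref{weak} yields
\begin{equation}\label{closed}
F'\geq\iint P\,ff_\star\dd v\dd\vb
\geq a\int|v|\,\rho^\gamma\big(\rho^2-\lambda F\big)f\dd v .
\end{equation}

Suppose that $\lambda F<1$. The factor $|v|\rho^\gamma(\rho^2-\lambda F)$ can be
negative only where $|v|=\rho<\sqrt{\lambda F}$, and there it is at least
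$-(\lambda F)^{1+q}$. Thus $F'\geq-a(\lambda F)^{1+q}$. Now set
$Y=\min(\lambda F,1)$. This function is locally absolutely continuous, and $Y'=0$
almost everywhere on $\{\lambda F\geq1\}$. Therefore
\[
Y'\geq-a\lambda\,Y^{1+q}\qquad\text{for almost every }t>0 .
\]
Since $\Lambda\geq1$ and $\rho\leq 1$, the Cauchy--Schwarz inequality gives
$Y(0)\geq\int\rho^2f_0\dd v\geq\M^2$. By \eqref{equiv} and \eqref{ode},
\[
\E(t)\geq F(t)\geq\frac{Y(t)}{\lambda}
\geq\frac1\lambda\big(\M^{-2q}+qa\lambda t\big)^{-1/q}.
\]
This proves \eqref{low}.
\end{proof}

\subsection{Proof of Haff's law}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound in \eqref{haff} follows from Proposition~\ref{upper}. Assumption
(1) and $e\geq0$ imply that $\ell=\sup_{r>0}(1-e(r))/r^\gamma$ is finite. So
Theorem~\ref{lower} applies, and it gives the lower bound in \eqref{haff} because
$\M\leq1$. It also gives $\liminf_{t\to\infty}t^{1/q}\E(t)\geq c$. Finally, apply
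Proposition~\ref{upper} from a time at which $\E\leq x_0$. This gives
$\limsup_{t\to\infty}t^{1/q}\E(t)\leq(qc_0)^{-1/q}$.
\end{proof}

\begin{nb}
If $f_0\in L^p$ with $1<p<\infty$, as in \cite{AL1}, then $\M$ is bounded below
in terms of $p$ and $\|f_0\|_{L^p}$. Indeed, choose $r\leq1$ with
$\|f_0\|_{L^p}(4\pi r^3/3)^{1-1/p}\leq1/2$. By H\"older's inequality, at least
half of the mass lies outside the ball of radius $r$, so $\M\geq r/2$.
\end{nb}

\appendix
\section{Dependence on the initial datum}\label{app}

This appendix is not used in the proof of Theorem~\ref{main}. It shows that the
lower bound in Haff's law cannot depend on $f_0$ through $\E(0)$ alone. We assume
that
\begin{equation}\label{large}
\Psi_e(x)\geq\kappa\,x^{3/2}\quad\text{for all }x\geq1,\qquad
\text{for some }\kappa\in(0,1/4].
\end{equation}
This holds for both models of Example~\ref{examples}, since for them
$\Psi_e(x)/x^{3/2}$ is positive and nondecreasing.

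\begin{propo}\label{necessary}
Assume \eqref{large}. Along any sequence of initial data satisfying
\eqref{initial} with $\E(0)=1$ and $\M\to0$, one has $\E(1)\to0$.
\end{propo}

\begin{proof}
Choose $\mu\in(0,1/2]$ such that $1+\mu^2-2\kappa(1-\mu)^2\leq1-\kappa$. Then
choose $s\in(1,2)$ such that $2^{1-s/2}(1-\kappa)^{s/2}\leq1$. Let
$|\vb|\leq|v|$. By concavity of $x\mapsto x^{s/2}$,
\[
\avg{|v'|^s+|\vb'|^s}\leq2^{1-s/2}\big(|v|^2+|\vb|^2-\avg{\delta}\big)^{s/2}.
\]
If $|v|\geq2$ and $|\vb|\leq\mu|v|$, then $|u|\geq(1-\mu)|v|\geq1$, so
$\avg\delta\geq2\kappa|u|^2$ by \eqref{Psi} and \eqref{large}. The right side
above is then at most $|v|^s$. Otherwise $|v|\leq2+|\vb|/\mu$, and the right side
is at most $2|v|^s$. In both cases,
\[
\A[\,|\cdot|^s](v,\vb)\leq2|v|^s\big(2+|\vb|/\mu\big).
\]
Since $m_1\leq\sqrt\E\leq1$, we get $m_s'\leq(4+2/\mu)m_s$. By H\"older's
inequality on $\{|v|>1\}$, we also have $m_s(0)\leq\M+\M^{1-s/2}$. Hence
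$\sup_{[0,1]}m_s\to0$ along the sequence.

Next, $|u|^3\leq1+\Psi_e(|u|^2)/\kappa$, and Jensen's inequality gives
$m_3\leq\iint|u|^3ff_\star\dd v\dd\vb$. The identity in \eqref{energy} therefore
yields $\int_0^1m_3\dd t\leq1+1/\kappa$. For any $N>0$ we have
$|v|^2\leq N^{2-s}|v|^s+|v|^3/N$, so
\[
\E(1)\leq\int_0^1\E\dd t\leq N^{2-s}\sup_{[0,1]}m_s+\frac{1+1/\kappa}{N}.
\]
Pass to the limit along the sequence, and then let $N\to\infty$.
\end{proof}

\begin{exa}
Let $M_\theta$ be the centred isotropic Gaussian density with second moment
$\theta$. The smooth data
\[
f_0=\big(1-\tfrac1n\big)M_{1/n}+\tfrac1n\,M_{n-1+1/n},\qquad n\geq1,
\]
satisfy $\E(0)=1$ and $\M\leq n^{-1/2}+n^{-1}$, so $\E(1)\to0$ as $n\to\infty$.
More generally, under Assumptions~\ref{HYP} and \eqref{large}, a family of data
of unit temperature obeys the lower bound in Haff's law with a uniform constant
if and only if $\M$ is bounded away from zero on that family. This follows from
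Theorem~\ref{main} and Proposition~\ref{necessary}.
\end{exa}

\end{document}
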